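\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,tikz}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Setting}[Theorem]{Setting}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\fkS}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Spec}{\operatorname{Spec}}

\title[Heights of zigzag paths and GIT chambers]{Heights of Zigzag Paths and GIT Chambers\\ for Toric Compound Du Val Singularities}
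\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E15, 16G20, 14D22, 14M25, 14L24}

\begin{document}

\begin{abstract}
The projective crepant resolutions of the singularity $xy=z^aw^b$ are moduli spaces of stable representations of the quiver of a dimer model. Y.~Nakajima proved that the chambers of stability parameters correspond to the orderings of $a+b$ zigzag paths, and that an ordering determines the walls of its chamber together with their types. We give a short proof of this theorem. A stability parameter assigns a real number to each of these paths, and stability is decided by comparing the numbers two at a time. This criterion gives the chambers, and on a wall it gives the contracted locus. The proof uses no perfect matchings, jigsaw transformations, tautological bundles or mutations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Crepant resolutions and stability parameters}

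Craw and Ishii \cite{CI} realized every projective crepant resolution of an abelian Gorenstein quotient of $\CC^3$ as a moduli space of quiver representations. Ishii and Ueda \cite{IU16} extended this to all Gorenstein toric singularities of dimension three, using the quiver $Q$ dual to a consistent dimer model. The moduli space $\calM_\theta$ depends on a parameter in
\[
\Theta(Q)_\RR=\{\theta\in\RR^{Q_0}\mid \theta(Q_0)=0\},\qquad\text{where }\ \theta(S):=\sum_{v\in S}\theta_v\ \text{ for } S\subset Q_0,
\]
and $Q_0$ is the vertex set. This space is divided into chambers by walls. One would like to list the chambers and to know what is contracted on each wall.

\subsection{Toric compound Du Val singularities of type $cA$}\label{subsec_cA}

Fix integers $a\ge1$ and $a\ge b\ge0$, and put $n=a+b$. The singularity
\[
R_{a,b}=\CC[x,y,z,w]/(xy-z^aw^b)
\]
is toric. Its toric diagram $\Delta(a,b)$ is the convex hull of $(0,0)$, $(a,0)$, $(b,1)$ and $(0,1)$.

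Let $\Gamma$ be any consistent dimer model on $\TT=\RR^2/\ZZ^2$ with zigzag polygon $\Delta(a,b)$, and let $Q$ be its quiver (see Section~\ref{sec_prelim} for the definitions). Then $\Gamma$ has $a$ zigzag paths of slope $(0,-1)$ and $b$ of slope $(0,1)$, which we call \emph{vertical}. We will see in Proposition~\ref{prop_shape} that they do not cross, and that exactly one face lies between two successive ones. Choose a face $0$. Number the vertical paths $u_1,\dots,u_n$ and the faces from left to right, so that $u_i$ separates the faces $i-1$ and $i$ modulo $n$. Two paths $u_i,u_j$ cut $\TT$ into two parts, and $\calR(u_i,u_j)$ denotes the set of faces in the part not containing $0$. Thus
\begin{equation}\label{eq_region}
\calR(u_i,u_j)=\calR(u_j,u_i)=\{i,i+1,\dots,j-1\}\qquad(1\le i<j\le n).
\end{equation}
Following \cite{Nak}, we order the paths by $u_n<\dots<u_1$.

\subsection{The results and earlier work}

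For $\theta\in\Theta(Q)_\RR$, we define the \emph{height} of $u_i$ by
\[
h_i=\theta_i+\theta_{i+1}+\dots+\theta_{n-1}\quad(1\le i<n),\qquad h_n=0.
\]
For $\omega\in\fkS_n$, we put
\[
\calZ_\omega=(u_{\omega(1)},\dots,u_{\omega(n)}),\qquad
C_\omega=\{\theta\in\Theta(Q)_\RR\mid h_{\omega(1)}<\dots<h_{\omega(n)}\}.
\]
Our purpose is to give a direct proof of the following theorem of Nakajima.

\begin{Theorem}[{\cite[Theorems 1.1 and 1.2]{Nak}}]\label{thm_main}
The map $\calZ_\omega\mapsto C_\omega$ is a bijection from $\{\calZ_\omega\mid\omega\in\fkS_n\}$ to the set of chambers in $\Theta(Q)_\RR$, which are therefore the Weyl chambers of type $A_{n-1}$. For $k=1,\dots,n-1$, put $\calR_k=\calR(u_{\omega(k)},u_{\omega(k+1)})$.
\begin{enumerate}
\item The walls of $C_\omega$ are the sets $W_k=\{\theta\in\overline{C_\omega}\mid\theta(\calR_k)=0\}$. The chamber on the other side of $W_k$ is $C_{\omega s_k}$, where $s_k=(k\ \,k+1)$.
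\item The wall $W_k$ has type {\rm I} exactly when $[u_{\omega(k)}]=-[u_{\omega(k+1)}]$, and type {\rm III} exactly when $[u_{\omega(k)}]=[u_{\omega(k+1)}]$.
\item On $C_\omega$ we have $\theta(\calR_k)>0$ if $u_{\omega(k)}<u_{\omega(k+1)}$, and $\theta(\calR_k)<0$ if $u_{\omega(k)}>u_{\omega(k+1)}$.
\end{enumerate}
\end{Theorem}

The inequalities in (3) cut out $C_\omega$, so this bijection is the one in \cite{Nak}. The proof rests on one observation. Each $u_i$ is crossed by two arrows $p_i\colon i-1\to i$ and $q_i\colon i\to i-1$, and a representation of dimension vector $(1,\dots,1)$ is $\theta$-stable if and only if
\[
p_i=q_j=0,\ \ i\ne j\quad\Longrightarrow\quad h_i<h_j.
\]
So stability depends only on the order of the heights. When two heights become equal, the representations that lose stability are those on which two specified arrows vanish. They form either $\PP^1$ or $\PP^1\times\CC$, and this is the distinction between the types I and III.

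The proof in \cite{Nak} attaches a sequence to a chamber by analysing stable boundary perfect matchings. It then computes the degrees of the tautological bundles on the exceptional curves, in four cases, by the jigsaw transformations of \cite{CHT}. Finally it applies the wall equations of \cite{IU16} and checks that none of the resulting inequalities is redundant. The criterion above replaces all of these steps. Apart from the construction of the moduli spaces, our proof of Theorem~\ref{thm_main} quotes only a standard reformulation of consistency (Proposition~\ref{prop_ordered}). In particular, we derive the shape of $\Gamma$ instead of quoting it.

Several earlier works are close to ours. Wemyss \cite[Lemma 6.8]{Wem} identified the chambers with Weyl chambers for all $cA_{n-1}$ singularities, by mutation of maximal modifying modules. Nagao \cite[Sections 1.2 and 1.3]{Nag} wrote down the tilings by rhombi and hexagons with their quivers and relations, and gave affine charts of $\calM_\theta$ for one chamber; see also \cite{Nak2} for these dimer models. The charts in Section~\ref{subsec_resolution} are his, adapted to an arbitrary chamber. Closest to our argument is the work of Donovan and Segal \cite[Sections 2.2 and 3]{DS} on the doubled cyclic quiver without relations. They find by a toric computation that its chambers are indexed by permutations, and they study the subvarieties on which some of the products $p_iq_i$ agree. For $b\ge1$, the variety $V$ of Section~\ref{subsec_thin} is one of these. Thus neither $V$ nor the description of chambers by orderings is new. Our contribution is to pass directly from an arbitrary consistent $\Gamma$ to $V$, and to obtain the whole theorem from a criterion that holds on the walls as well as in the chambers. We do not treat the companion result for type $cD_4$ in \cite[Section 8]{Nak}.

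\subsection{Organization of the paper}

Section~\ref{sec_prelim} collects the definitions and the quoted facts. Section~\ref{sec_dimer} describes $\Gamma$ and the representations of $Q$. Theorem~\ref{thm_main} is proved in Sections~\ref{subsec_chambers} and~\ref{subsec_walls}. In Section~\ref{subsec_resolution} we also recover the accompanying results of \cite{Nak} on triangulations, tautological bundles and GIT regions.

\section{Preliminaries on dimer models and moduli spaces}\label{sec_prelim}

\subsection{Dimer models and zigzag paths}

A \emph{dimer model} is a finite bipartite graph on $\TT$, with black and white nodes, whose faces are discs. As in \cite{Nak}, where the relations involve only paths of length at least two, every node has valency at least three. A \emph{corner} is a pair of consecutive edges at a node.

A \emph{zigzag path} turns as far right as possible at black nodes and as far left as possible at white nodes. Its \emph{slope} $[u]$ is its class in $H_1(\TT,\ZZ)=\ZZ^2$. The edges that it traverses from white to black are its \emph{zigs}, and the others are its \emph{zags}. Each corner is used by exactly one zigzag path, and each edge is traversed once in each direction. The \emph{partner} of an edge of $u$ is the zigzag path traversing that edge in the opposite direction. Two facts follow at once from the turning rule.
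\begin{itemize}
\item[(Z1)] Where a zig and a zag of $u$ meet, the partner of the zig, the path $u$, and the partner of the zag use three successive corners, in anticlockwise order.
\item[(Z2)] If the zigzag paths are pushed off the nodes into their corners, they cross only at the midpoints of edges. The sign with which $u$ crosses a partner depends only on whether the edge is a zig or a zag of $u$.
\end{itemize}

A dimer model is \emph{consistent} if no slope is zero and, on the universal cover, no zigzag path repeats an edge and no two zigzag paths pass through two common edges in the same order. The slopes are then the primitive outer normals of the primitive side segments of a lattice polygon, called the \emph{zigzag polygon}. We use consistency in the following form, which is Gulotta's condition of being properly ordered.

\begin{Proposition}[{\cite[Section 3.1]{Gul}, \cite[Section 4]{IU11}}]\label{prop_ordered}
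At each node of a consistent dimer model, the zigzag paths using the corners have pairwise distinct slopes, and the cyclic order of the corners agrees with the cyclic order of these slopes.
\end{Proposition}

\subsection{Stable representations, chambers and walls}\label{subsec_moduli}

The quiver $Q$ of a consistent dimer model has a vertex for each face and an arrow across each edge, with the white node on its right. Each arrow lies on two cycles, which surround the two ends of its edge. The \emph{relation} of the arrow equates the two paths obtained by deleting it from these cycles.

By a \emph{representation} we mean one of dimension vector $(1,\dots,1)$, that is, an assignment of scalars to the arrows satisfying the relations. We denote an arrow and its scalar by the same letter. Isomorphisms are given by rescaling at the vertices. A subrepresentation is a subset $S\subset Q_0$ that no nonzero arrow leaves. A representation is \emph{$\theta$-stable} (resp.\ \emph{$\theta$-semistable}) if $\theta(S)>0$ (resp.\ $\theta(S)\ge0$) for every subrepresentation $S\neq\varnothing,Q_0$. The parameter $\theta$ is \emph{generic} if the two notions agree. A \emph{chamber} is a maximal set of generic parameters with the same stable representations, and its \emph{walls} are the facets of its closure.

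King \cite{King} constructed a GIT quotient $\overline{\calM}_\theta$ whose points are the $\theta$-semistable representations up to \emph{S-equivalence}, that is, up to having the same stable Jordan--H\"older factors. For generic $\theta$ it is a fine moduli space $\calM_\theta$, with tautological line bundles $\calL_v$ $(v\in Q_0)$. It is then a smooth toric threefold, whose torus acts by multiplying the arrows \cite{IU08}.

Let $W$ be a wall of the chamber of $\theta$, and let $\tilde\theta$ lie in the relative interior of $W$. The natural morphism $g\colon\calM_\theta\to\overline{\calM}_{\tilde\theta}$ factors as
\begin{equation}\label{eq_factor}
\calM_\theta\xrightarrow{\ f\ }X_{\tilde\theta}\xrightarrow{\ \nu\ }\overline{\calM}_{\tilde\theta},
\end{equation}
where the finite morphism $\nu$ is the normalization of the component containing the torus \cite[Section 6]{IU16}. The wall has \emph{type} I if $f$ contracts just a torus-invariant curve to a point. It has \emph{type} III if $f$ contracts just a torus-invariant surface to a curve.

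\section{Dimer models and representations associated to $R_{a,b}$}\label{sec_dimer}

\begin{Setting}
From now on, $\Gamma$ is a consistent dimer model with zigzag polygon $\Delta(a,b)$. Besides the $n$ vertical paths it has exactly two zigzag paths $\alpha$ and $\beta$, with $[\alpha]=(-1,0)$ and $[\beta]=(1,a-b)$.
\end{Setting}

\subsection{The shape of the dimer model}

We first check that $\Gamma$ is made of columns of rhombi and hexagons, as in \cite{Nag} (see Figure~\ref{fig_shape}). A reader who starts from those tilings, as \cite{Nak} does, may go directly to Section~\ref{subsec_thin}.

\begin{Lemma}\label{lem_two}
Each vertical path $u$ has exactly two edges, and their partners are $\alpha$ and $\beta$.
\end{Lemma}

\begin{proof}
Let $[u]=(0,-1)$; the other case is symmetric, with $\alpha$ and $\beta$ exchanged. Order the other possible slopes anticlockwise from $[u]$, so that $[\beta]\prec-[u]\prec[\alpha]$. By (Z1) and Proposition~\ref{prop_ordered}, the partner of a zag of $u$ has strictly smaller slope than the partner of either neighbouring zig. Hence $\alpha$ meets $u$ only in zigs, and $\beta$ only in zags. Both have intersection number $\pm1$ with $u$, so by (Z2) each shares exactly one edge with $u$.

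A third edge of $u$ would have a partner of slope $-[u]$. Its two neighbours on $u$ would be distinct edges, both with partner $\alpha$ if it is a zag, and both with partner $\beta$ if it is a zig. This is impossible.
\end{proof}

\begin{Proposition}\label{prop_shape}
The vertical paths do not cross, and they cut $\TT$ into $n$ annuli, each containing exactly one face. If the two paths bounding an annulus have opposite slopes, then the annulus is pinched at one four-valent node. If they have the same slope, then it is crossed by one edge joining two trivalent nodes. There are no further nodes or edges.
\end{Proposition}

\begin{proof}
By Proposition~\ref{prop_ordered}, a node has at most four corners, of which at most two are used by $\alpha$ and $\beta$. By Lemma~\ref{lem_two}, vertical paths share no edge, so they never use adjacent corners. Hence a node is either trivalent and lies on exactly one vertical path, or four-valent with two vertical paths touching there. The vertical paths are thus non-crossing simple closed curves of class $(0,\pm1)$ which contain all the nodes. They cut $\TT$ into $n$ annuli, possibly pinched.

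By the turning rule, the remaining edges at the white node of a vertical path lie on its right, and those at its black node lie on its left. So each of the two sides of an annulus has exactly one node whose remaining edges point towards the annulus. If one of these two nodes is four-valent, then the annulus is pinched there and the two nodes coincide. Otherwise the third edge at one of them can only end at the other. In both cases the rest of the annulus is a single face. Finally, the two nodes have the same colour exactly when the two paths run in opposite directions.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.3,yscale=0.75,>=latex]
\draw[thick] (1,0)--(2.2,0) (1,2)--(2.2,2);
\draw[very thick,red,->] (0.4,3)--(1,2)--(0.4,1)--(1,0)--(0.58,-0.7);
\draw[very thick,red,->] (2.8,3)--(2.2,2)--(2.8,1)--(2.2,0)--(2.62,-0.7);
\draw[very thick,blue,->] (2.98,-0.7)--(3.4,0)--(2.8,1)--(3.4,2)--(2.8,3)--(3.22,3.7);
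\foreach \s/\t in {1/0,1/2,2.8/1,2.8/3}{\node[circle,fill,inner sep=2pt] at (\s,\t) {};}
\foreach \s/\t in {0.4/1,0.4/3,2.2/0,2.2/2,3.4/0,3.4/2}{\node[circle,draw,fill=white,inner sep=2pt] at (\s,\t) {};}
\node at (1.6,1) {$1$}; \node at (2.8,2) {$2$};
\node[red] at (0.55,-1.05) {$u_1$}; \node[red] at (2.45,-1.05) {$u_2$}; \node[blue] at (3.15,-1.05) {$u_3$};
\end{tikzpicture}
\caption{The two kinds of faces, drawn on the universal cover.}\label{fig_shape}
\end{figure}

\subsection{The quiver and its representations}\label{subsec_thin}

Number the paths and faces as in Section~\ref{subsec_cA}, with indices modulo $n$, and let $\eps_i\in\{-,+\}$ be the sign of the second coordinate of $[u_i]$. By Lemma~\ref{lem_two} and Proposition~\ref{prop_shape}, we have $Q_0=\ZZ/n\ZZ$, and the arrows are
\[
p_i\colon i-1\to i,\qquad q_i\colon i\to i-1,\qquad\text{and a loop $r_i$ at $i$ whenever $\eps_i=\eps_{i+1}$}.
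\]
Here $p_i$ and $q_i$ cross the two edges of $u_i$. Consider the variety
\[
V=\{(p,q,z_-,z_+)\in\CC^n\times\CC^n\times\CC^2\mid p_iq_i=z_{\eps_i}\text{ for all }i\}.
\]

\begin{Lemma}\label{lem_V}
Setting $r_i=z_{-\eps_i}$ embeds $V$ in the space of representations, and $z_-,z_+$ are the values of two cycles in $Q$. Every representation that is stable for some $\theta$ lies in $V$.
\end{Lemma}

\begin{proof}
Define two cycles $z_{i,-}$ and $z_{i,+}$ at the vertex $i$ by
\[
z_{i,\eps_i}=p_iq_i,\qquad
z_{i,-\eps_i}=\begin{cases}r_i&\text{if }\eps_{i+1}=\eps_i,\\ p_{i+1}q_{i+1}&\text{if }\eps_{i+1}\ne\eps_i.\end{cases}
\]
The relation of a loop $r_i$ is $p_iq_i=p_{i+1}q_{i+1}$. So the loop relations together say that $z_{i-1,\eps_i}=z_{i,\eps_i}$ for all $i$. The cycles around the two nodes of $u_i$ are $p_iq_iz_{i-1,-\eps_i}$ and $p_iq_iz_{i,-\eps_i}$, so the relations of $q_i$ and $p_i$ read
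\[
p_i(z_{i-1,-\eps_i}-z_{i,-\eps_i})=q_i(z_{i-1,-\eps_i}-z_{i,-\eps_i})=0.
\]
On $V$ we have $z_{i,\pm}=z_\pm$ for all $i$, which proves the first assertion. Conversely, the relations give $z_{i-1,\pm}=z_{i,\pm}$ unless $p_i=q_i=0$. A stable representation is indecomposable, so this exception occurs for at most one $i$. Going around the cycle $\ZZ/n\ZZ$, we see that $z_{i,\pm}$ is independent of~$i$.
\end{proof}

\section{Wall-and-chamber structures and heights}\label{sec_main}

\subsection{The stability criterion and the chambers}\label{subsec_chambers}

We have $\theta_i=h_i-h_{i+1}$ for all $i\in\ZZ/n\ZZ$, so the heights identify $\Theta(Q)_\RR$ with $\RR^n/\RR(1,\dots,1)$. For $i\neq j$, the \emph{arc} $[i,j)=\{i,i+1,\dots,j-1\}\subset\ZZ/n\ZZ$ satisfies
\begin{equation}\label{eq_arc}
\theta([i,j))=h_i-h_j.
\end{equation}

\begin{Proposition}\label{prop_criterion}
Let $\theta\in\Theta(Q)_\RR$ be arbitrary. A representation is $\theta$-stable if and only if $h_i<h_j$ for all $i\ne j$ with $p_i=q_j=0$. The same holds for semistability, with $\le$ in place of $<$.
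\end{Proposition}

\begin{proof}
A nonempty proper subset of $\ZZ/n\ZZ$ is the disjoint union of its maximal arcs, and no arrow joins two of them. It is therefore a subrepresentation exactly when each of these arcs is, so it suffices to test arcs. The only arrows leaving $[j,i)$ are $p_i$ and $q_j$, and $\theta([j,i))=h_j-h_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}, except for $(2)$]
If the heights are distinct, then Proposition~\ref{prop_criterion} shows that $\theta$ is generic and that the stable representations depend only on the order of the heights.

For the converses, given $I\subset\{1,\dots,n\}$, let $M_I\in V$ be the point with $z_\pm=0$ and
\[
(p_i,q_i)=(0,1)\quad(i\in I),\qquad (p_j,q_j)=(1,0)\quad(j\notin I).
\]
It is stable (resp.\ semistable) exactly when $h_i<h_j$ (resp.\ $h_i\le h_j$) for all $i\in I$ and $j\notin I$. Choose $\omega$ with $h_{\omega(1)}\le\dots\le h_{\omega(n)}$, and put $I_k=\{\omega(1),\dots,\omega(k)\}$ for $0\le k\le n$. If $h_{\omega(k)}=h_{\omega(k+1)}$, then $M_{I_k}$ is semistable but not stable, so $\theta$ is not generic. If the heights are distinct, then $M_I$ is stable exactly for $I=I_0,\dots,I_n$, so the stable representations determine $\omega$. Hence the chambers are precisely the $n!$ cones $C_\omega$.

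The differences $h_{\omega(k+1)}-h_{\omega(k)}$, for $1\le k<n$, are linear coordinates on $\Theta(Q)_\RR$ in which $C_\omega$ is the positive orthant. So $C_\omega$ has $n-1$ walls. The $k$-th is given by $h_{\omega(k)}=h_{\omega(k+1)}$ and is shared with $C_{\omega s_k}$. By \eqref{eq_region} and \eqref{eq_arc},
\begin{equation}\label{eq_sign}
h_{\omega(k+1)}-h_{\omega(k)}=\begin{cases}
\phantom{-}\theta(\calR_k)&\text{if }\omega(k)>\omega(k+1),\text{ that is, }u_{\omega(k)}<u_{\omega(k+1)},\\
-\theta(\calR_k)&\text{if }\omega(k)<\omega(k+1),\text{ that is, }u_{\omega(k)}>u_{\omega(k+1)}.
\end{cases}
\end{equation}
This proves (1) and (3).
\end{proof}

\subsection{The types of the walls}\label{subsec_walls}

\begin{Setting}\label{set_omega}
Fix $\omega\in\fkS_n$ and $\theta\in C_\omega$. We renumber the arrows by height, putting
\[
x_l=p_{\omega(l)},\qquad y_l=q_{\omega(l)},\qquad\sigma_l=\eps_{\omega(l)}\qquad(1\le l\le n).
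\]
The equations of $V$ become $x_ly_l=z_{\sigma_l}$. By Lemma~\ref{lem_V} and Proposition~\ref{prop_criterion}, the $\theta$-stable representations are the points of $V$ satisfying
\begin{equation}\label{eq_stable}
(y_l,x_m)\ne(0,0)\qquad\text{for all }l<m.
\end{equation}
\end{Setting}

\begin{proof}[Proof of Theorem~\ref{thm_main}\,$(2)$]
Let $\tilde\theta$ lie in the relative interior of $W_k$, so that the only equality among its heights is $h_{\omega(k)}=h_{\omega(k+1)}$. By Proposition~\ref{prop_criterion}, the points of $\calM_\theta$ that are not $\tilde\theta$-stable form the torus-invariant subset
\[
E=\{x_k=y_{k+1}=0\}\subset\calM_\theta.
\]
When $x_k=y_{k+1}=0$, condition \eqref{eq_stable} says exactly that
\[
y_1,\dots,y_{k-1},x_{k+2},\dots,x_n\ne0\qquad\text{and}\qquad(y_k,x_{k+1})\ne(0,0).
\]
Let $A=[\omega(k+1),\omega(k))$, and let $B$ be the complementary arc. The arrows $x_k,y_{k+1}$ go from $A$ to $B$, and $y_k,x_{k+1}$ go from $B$ to $A$. The first $n-2$ arrows displayed form spanning trees of $A$ and of $B$, so we can rescale them to $1$. The only freedom left is to rescale $A$ against $B$, which multiplies $(y_k,x_{k+1})$ by a common factor. The equations of $V$ now express all the other arrows in terms of $z_\pm$, and impose only $z_{\sigma_k}=z_{\sigma_{k+1}}=0$. Therefore
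\begin{equation}\label{eq_E}
E\cong\PP^1\times Z,\qquad Z=\{(z_-,z_+)\in\CC^2\mid z_{\sigma_k}=z_{\sigma_{k+1}}=0\},
\end{equation}
with coordinates $[y_k:x_{k+1}]$ on $\PP^1$.

We determine the fibres of $g\colon\calM_\theta\to\overline{\calM}_{\tilde\theta}$. A point outside $E$ is $\tilde\theta$-stable, so it is alone in its fibre. For $M\in E$, the arc $A$ is a subrepresentation with $\tilde\theta(A)=0$. Hence $M$ is S-equivalent to $M|_A\oplus M|_B$, which does not involve $[y_k:x_{k+1}]$. On the other hand, $z_-$ and $z_+$ are values of cycles, so they descend to functions on $\overline{\calM}_{\tilde\theta}$. Thus the fibres of $g$ with more than one point are exactly the lines $\PP^1\times\{\zeta\}$ with $\zeta\in Z$. These are connected and $\nu$ in \eqref{eq_factor} is finite, so $f$ has the same fibres.

If the slopes of $u_{\omega(k)}$ and $u_{\omega(k+1)}$ are opposite, then $\sigma_k\neq\sigma_{k+1}$ and $Z$ is a point. So $f$ contracts the curve $E$ to a point, and $W_k$ has type I. If the slopes are equal, then $Z\cong\CC$. So $f$ contracts the surface $E$ to a curve, and $W_k$ has type III.
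\end{proof}

This completes the proof of Theorem~\ref{thm_main}.

\begin{Example}[{cf.\ \cite[Example 6.15]{Nak}}]
Let $(\eps_1,\dots,\eps_5)=(-,-,-,+,+)$ and $\calZ_\omega=(u_4,u_1,u_3,u_5,u_2)$. The chamber $h_4<h_1<h_3<h_5<h_2$ is given by
\[
\theta_1+\theta_2+\theta_3>0,\qquad\theta_1+\theta_2<0,\qquad\theta_3+\theta_4<0,\qquad\theta_2+\theta_3+\theta_4>0.
\]
Since $(\sigma_1,\dots,\sigma_5)=(+,-,-,+,-)$, its four walls have the types I, III, I, I.
\end{Example}

\subsection{The crepant resolution of a chamber}\label{subsec_resolution}

We keep Setting~\ref{set_omega}. The cycles
\[
x=x_1\cdots x_n,\qquad y=y_1\cdots y_n,\qquad z=z_-,\qquad w=z_+
\]
satisfy $xy=z^aw^b$, so they define a morphism $\calM_\theta\to\Spec R_{a,b}$.

Let $a_k$ and $b_k$ be the numbers of signs $-$ and $+$ among $\sigma_1,\dots,\sigma_k$. The segments from $(a_k,0)$ to $(b_k,1)$, for $0\le k\le n$, cut $\Delta(a,b)$ into elementary triangles $\Delta_1,\dots,\Delta_n$, numbered from left to right. The triangle $\Delta_k$ has a side on the lower base if $\sigma_k=-$, and on the upper base if $\sigma_k=+$. Every triangulation of $\Delta(a,b)$ into elementary triangles arises in this way from a unique sequence of signs.

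\begin{Proposition}[{\cite[Theorems 1.3 and 6.11]{Nak}}]\label{prop_fan}
The morphism $\calM_\theta\to\Spec R_{a,b}$ is the toric crepant resolution given by the triangulation $\Delta_1,\dots,\Delta_n$. If $\ell_k$ is the curve corresponding to $\Delta_k\cap\Delta_{k+1}$, then
\[
\sum_{v\in Q_0}\deg(\calL_v|_{\ell_k})\,\theta_v=h_{\omega(k+1)}-h_{\omega(k)}=\pm\theta(\calR_k),
\]
with the sign given in \eqref{eq_sign}.
\end{Proposition}

\begin{proof}
By \eqref{eq_stable}, a point of $V$ is stable if and only if $y_1\cdots y_{k-1}x_{k+1}\cdots x_n\ne0$ for some $k$. Indeed, for a stable point one takes the least $k$ with $y_k=0$, or $k=n$ if there is none. These $n-1$ arrows form a spanning tree of $Q$. Rescaling them to $1$ gives a chart $U_k\cong\CC^3$ of $\calM_\theta$ with coordinates
\[
x_k=x\,z^{-a_{k-1}}w^{-b_{k-1}},\qquad y_k=x^{-1}z^{a_k}w^{b_k},\qquad z_{-\sigma_k}.
\]
The characters $x$, $z$, $w$ correspond to the affine functions $\xi$, $1-\eta$, $\eta$ on the $(\xi,\eta)$-plane containing $\Delta(a,b)$. The three coordinates therefore correspond to
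\[
\xi-a_{k-1}(1-\eta)-b_{k-1}\eta,\qquad a_k(1-\eta)+b_k\eta-\xi,\qquad
\begin{cases}\eta&\text{if }\sigma_k=-,\\1-\eta&\text{if }\sigma_k=+.\end{cases}
\]
These are the barycentric coordinates of $\Delta_k$. So $U_k$ is the toric chart of the cone over $\Delta_k$, which proves the first assertion.

The invariant curve $\PP^1\times\{0\}$ in \eqref{eq_E} joins the origins of $U_k$ and $U_{k+1}$, so it is $\ell_k$. The family of representations on it has $\calO(1)$ at the vertices of $A$ and $\calO$ at those of $B$. This gives the bundles $\calL_v|_{\ell_k}$ up to a common twist, which does not affect the sum because $\theta(Q_0)=0$. The sum is thus $\theta(A)=h_{\omega(k+1)}-h_{\omega(k)}$.
\end{proof}

Two chambers lie in the same \emph{GIT region} if they are connected by crossing walls of type~I only (see \cite{BCS,Nak}).

\begin{Corollary}[{\cite[Proposition 1.4]{Nak}}]
There are $a!\,b!$ GIT regions. Each contains $\frac{n!}{a!\,b!}$ chambers, and these realize every projective crepant resolution of $\Spec R_{a,b}$.
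\end{Corollary}

\begin{proof}
By Theorem~\ref{thm_main}, crossing a wall of type I exchanges two neighbours of opposite slope in $\calZ_\omega$. A GIT region therefore consists of all shuffles of a fixed ordering of the $a$ paths of slope $(0,-1)$ with a fixed ordering of the $b$ paths of slope $(0,1)$. This gives both counts. Every sequence of signs occurs among these shuffles, so by Proposition~\ref{prop_fan} each region realizes all the resolutions $\calM_\theta$. These are all the projective crepant resolutions, by \cite[Corollary 1.2]{IU16}.
\end{proof}

\end{document}
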